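\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[A short proof of the spectral correspondence]
{A short proof of the spectral correspondence theorem for affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Opdam's theorem that a spectral transfer morphism between
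normalized affine Hecke algebras matches components of the tempered spectra and
preserves Plancherel measures up to rational factors. The main step is one
proposition on finite root systems, which is proved in full. It replaces both the
use of analytic $R$-groups and the partly unpublished verification that tempered
forms of non-conjugate residual cosets are disjoint.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we give a new proof of the main result of \cite{Op3}. A spectral
transfer morphism $\phi:\mc{H}_1\leadsto\mc{H}_2$ is, roughly speaking, an isogeny
from the torus of $\mc{H}_1$ onto a residual coset in the torus of $\mc{H}_2$ under
which the $\mu$-functions agree. Let two tempered representations correspond when
$\phi$ carries the central character of the first to that of the second. The theorem
\cite[Theorem 6.1]{Op3} says that each connected component of this correspondence
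projects onto a component of either tempered spectrum, and carries a measure whose
two projections are rational multiples of the Plancherel measures. It is applied in
\cite{Op4} to the formal degrees of unipotent representations.

The proof in \cite{Op3}, which is the only one we know of, meets two real
difficulties. The first is that $\phi$ has to descend to the quotients by the Weyl
groups. This is deduced in \cite[Proposition 5.4]{Op3} from Harish-Chandra's theorem
on the zeros of the Plancherel density, a part of the theory of $R$-groups
\cite{DO2}. The second is that tempered forms of non-conjugate residual cosets have
to be disjoint. This cannot be avoided, since it follows from the theorem for the
identity morphism. It was stated in \cite[Theorem A.18]{Op1}. Its proof in
\cite[Lemma 4.10]{Op3} appeals to the Bala--Carter theorem, to work of Slooten in type
$B$ (see \cite[Proposition 5.12]{Sl}), and to an unpublished case-by-case
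verification by Slooten in type $F_4$.

We settle both points at once by looking at the finite root system attached to a single
point of the torus (Proposition \ref{prop:key}). We distinguish root systems by type,
but need no list of residual points. In the simply laced case we run the classical
$\mf{sl}_2$-argument of Kostant, Malcev and Bala--Carter (see \cite[Chapter 5]{C}),
whose relevance to residual cosets is explained in \cite{Op1,Op2}. In type $B$ we use
the multiplicities and jumps of \cite{HO,Sl}, and a quadratic identity reduces the claim
to a matter of parity. In type $F_4$ an involution leaves only a count of lines in a
plane and two explicit points. We have not found this identity or this treatment of
$F_4$ in the literature.

What remains is brief. One comparison of leading terms transports residual cosets,
their densities and the rational constants. (The idea of letting $v$ tend to $1$ comes
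from \cite[Proposition 5.3]{Op3}, where it is combined with a rationality theorem that
we do not need.) The measure on the correspondence is then written down on a single
compact torus, so that no analysis of regular loci and their coverings is required.

From \cite{Op3} we take only definitions. Besides standard Lie theory we use two basic
properties of residual points (Theorem \ref{thm:index}) and the Plancherel formula for
a single Hecke algebra (Theorem \ref{thm:plan}). Both are also inputs of \cite{Op3}.

\section{Normalized affine Hecke algebras}
\subsection{The $\mu$-function}
Let $\mc{R}=(X,R_0,Y,R_0^\vee,F_0)$ be a based root datum, not necessarily semisimple,
with Weyl group $W_0$. Let $\mc{H}=\mc{H}(\mc{R},m)$ be the affine Hecke algebra over
$\Lb=\C[v^{\pm1}]$ with standard basis $N_w$ and quadratic relations
$(N_s-v^{m(s)})(N_s+v^{-m(s)})=0$, where $m(s)\in\Z$. It is \emph{normalized} by a trace
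$\tau^d(N_w)=d\,\delta_{w,e}$. Of the conditions on $d$ in \cite{Op3} we only need that
$d\in\Q(v)$ and that $d>0$ for $v>1$.

The parameters are recorded by two $W_0$-invariant functions
$m_\pm:R_0\to\frac12\Z$, half the sum and half the difference of the parameters of the
affine roots $\alpha^\vee$ and $1-\alpha^\vee$. One has $m_-(\alpha)=0$ unless
$\alpha^\vee\in2Y$. The algebra is \emph{semi-standard} if $\mc{R}$ is semisimple and
$m_+$, $m_-$ have no common zero.

Put $T=\operatorname{Hom}(X,\C^\times)$, and give $V=\R\otimes Y$ a $W_0$-invariant inner
product. We have $\exp:V_\C\to T$, and each $t\in T$ is uniquely $s\exp(c)$ with $s$
unitary and $c=\log|t|\in V$. The $\mu$-function is
\begin{equation}\label{eq:mu}
\mu=d\,v^{-2m(w_0)}\prod_{\alpha\in R_0}\ \prod_{\ep=\pm1}
\frac{1-\ep\alpha^{-1}}{1-\ep v^{-2m_\ep(\alpha)}\alpha^{-1}},
\end{equation}
where $m(w_0)\in\Z$ is the sum of the parameters along a reduced expression of the
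longest element of $W_0$. Unless stated otherwise, $v$ is a fixed real number $>1$.
Central characters are then points of $W_0\backslash T$.

Let $M\subset T$ be a coset of a subtorus $T^M=\exp(E_{M,\C})$, with $E_M\subset V$. Its
\emph{index} $\ind(M)$ is the number of factors in the denominator of \eqref{eq:mu}
that vanish identically on $M$, minus the number of such factors in the numerator.
Omitting all these factors and restricting to $M$ gives a nonzero rational function
$\mu^{(M)}$. Both notions are $W_0$-equivariant. The coset $M$ is \emph{residual} if
$\ind(M)\geq\codim M$, and its \emph{tempered form} is then
\[
M^{temp}=\{t\in M\mid \log|t|\perp E_M\},
\]
a coset of the compact form of $T^M$.

By \emph{scaling} we mean replacing $v$ by $v^\lambda$ and $s\exp(c)$ by
$s\exp(\lambda c)$, with $\lambda>0$. This does not change which factors of
\eqref{eq:mu} vanish.

\subsection{Tempered subspaces}\label{sub:lin}
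Let $R\subset V^*$ be a reduced crystallographic root system, which need not span $V^*$,
with Weyl group $W$. Fix a $W$-invariant function $k:R\to\R\setminus\{0\}$ and a point
$c\in V$, and put
\[
\mc{P}=\{\alpha\in R\mid\alpha(c)=k_\alpha\},\qquad
\mc{Z}=\{\alpha\in R\mid\alpha(c)=0\}.
\]
The stabilizer $W_c$ is the Weyl group of $\mc{Z}$, and it preserves $\mc{P}$. For a
subspace $E\subset V$ let $R_E$ be the set of roots vanishing on $E$, and put
$\ind(E)=|\mc{P}\cap R_E|-|\mc{Z}\cap R_E|$. We call $E$ \emph{tempered} if
$\ind(E)=\codim E$ and $c\perp E$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Op2}}, applied to $R_E$]\label{thm:index}
Every subspace satisfies $\ind(E)\leq\codim E$. If $E$ is tempered, then $wc=-c$ for some
$w\in W(R_E)$.
\end{thm}

If $\ind(E)=\codim E$, then $E$ is the common kernel of $\mc{P}\cap R_E$, because this
kernel contains $E$ and its index is at least $\ind(E)$.

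\subsection{The root system of a point}\label{sub:point}
Given $t=s\exp(c)\in T$, let $R$ be the set of $\alpha\in R_0$ for which
$\ep=\alpha(s)$ is $\pm1$ and $m_\ep(\alpha)\neq0$, and put
$k_\alpha=-2m_\ep(\alpha)\log v$. The reflection in such a root fixes $s$, since
$\alpha^\vee\in 2Y$ when $\ep=-1$. Hence $R$ is a root system, $k$ is $W$-invariant, and
$W_c$ fixes $t$.

After cancelling the quotients in \eqref{eq:mu} with $m_\ep(\alpha)=0$, the factors that
vanish at $t$ are indexed by $\mc{P}$ in the denominator and by $\mc{Z}$ in the numerator.
So a coset $M\ni t$ has $\ind(M)=\ind(E_M)$, and
\begin{equation}\label{eq:dict}
M\text{ is residual and }t\in M^{temp}\quad\Longleftrightarrow\quad E_M\text{ is tempered}.
\end{equation}
In particular, if $M$ is residual, then $E_M$ is the common kernel of the roots whose
factor in the denominator vanishes on $M$. Thus $E_M^\perp$ is spanned by the coroots of
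the roots that are constant on $M$, and $M^{temp}$ does not depend on the invariant inner
product. We write $T_M$ for the subtorus $\exp(E_{M,\C}^\perp)$.

\subsection{The Plancherel formula}
The tempered spectrum $\mf{S}_v$ is the spectrum of the reduced $C^*$-algebra of
$\mc{H}$ at $v$. The Plancherel measure $\nu_{Pl}$ is the spectral measure of $\tau^d$.

\begin{thm}[\cite{Op1,DO1,OS,So}]\label{thm:plan}
To each connected component $C$ of $\mf{S}_v$ one can attach a residual coset $M$ and a
continuous family $\pi(x)$, $x\in M^{temp}$, of representations of the $C^*$-algebra on a
fixed finite dimensional Hilbert space, with the following properties.
\begin{enumerate}
\item[(i)] $C$ is the set of irreducible constituents of the $\pi(x)$. The representation
$\pi(x)$ has central character $W_0x$, and is irreducible for $x$ in an open set of full
measure. Up to conjugacy, every residual coset occurs for some $C$.
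\item[(ii)] $\nu_{Pl}|_C$ is the image under $x\mapsto\pi(x)$ of
$\kappa\,|\mu^{(M)}(x)|\,dx$, where $dx$ is the invariant probability measure and
$\kappa\in\Q_{>0}$.
\item[(iii)] The $C^*$-algebras for different $v>1$ are identified by isomorphisms
depending continuously on $v$. These act on the families $\pi(x)$ by scaling $x$, and
$\kappa$ is independent of $v$.
\end{enumerate}
\end{thm}

Here $\pi(x)$ is unitarily induced from a discrete series representation of a Levi
subalgebra. See \cite[Theorems 3.29, 4.39, 4.43]{Op1} and
\cite[Theorem 3.22, Corollaries 5.6--5.8]{DO1} for (i) and (ii),
\cite[Theorem 5.12]{OS} for the constant $\kappa$, and \cite[Chapter 4]{So} for the
isomorphisms. The theorem does not say whether different components can share a central
character.

By (iii), the generic tempered spectrum $\mf{S}=\bigsqcup_{v>1}\mf{S}_v$ is the product
$\R_{>1}\times\mf{S}_v$. As in \cite{Op3}, a measure on a space over $\R_{>1}$ means a
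family of measures on its fibers.

\section{Residual cosets through a point}
\subsection{Conjugacy and reflections}
We use the notation of \ref{sub:lin}.

\begin{prop}\label{prop:key}
Let $E$ be a tempered subspace.
\begin{enumerate}
\item[(i)] Every tempered subspace is $W_c$-conjugate to $E$.
\item[(ii)] If $H$ is a hyperplane of $E$ with $\ind(H)<\ind(E)$, then some element of
$W_c$ preserves $E$ and acts on it as the reflection in $H$.
\end{enumerate}
\end{prop}

By \eqref{eq:dict} this has the following consequence.

\begin{cor}\label{cor:key}
Let $M$ be a residual coset and $t\in M^{temp}$.
\begin{enumerate}
\item[(i)] Every residual coset whose tempered form contains $t$ is equal to $wM$ for some
$w\in W_0$ fixing $t$.
\item[(ii)] If $H$ is a rational hyperplane of $E_M$ with $\ind(t\exp H_\C)<\ind(M)$, then
some $w\in W_0$ fixes $t$, preserves $M$, and acts on $E_M$ as the reflection in $H$.
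\end{enumerate}
\end{cor}

\subsection{Proof of Proposition \ref{prop:key}}
\subsubsection{Reductions}
In (ii) we may replace $(R,V,E)$ by $(R_H,H^\perp,E\cap H^\perp)$. Then $E$ is a line with
$\ind(0)<\ind(E)$, and we need an element of $W_c$ acting on it by $-1$.

A tempered subspace is an intersection of root hyperplanes, and the index is additive
over the irreducible components of $R$. By Theorem \ref{thm:index}, a tempered subspace
is therefore the sum of $V^W$ and of tempered subspaces for the components. So we may
assume in both parts that $R$ is irreducible and spans $V^*$.

If $R$ is not simply laced, then $-1\in W$. With $w$ as in Theorem \ref{thm:index},
\begin{equation}\label{eq:minus}
-w\in W_c\ \text{ acts on $E$ by }-1 .
\end{equation}
This proves (ii) for such $R$.

\subsubsection{Simply laced types}\label{par:ade}
Here $k$ is constant. Let $\mf{g}$ be the complex Lie algebra with Cartan subalgebra $V_\C$
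and roots $R$. Put $h=2c/k$, and denote eigenspaces of $\ad h$ by subscripts. Let $G_0$ be
the connected subgroup of the adjoint group with Lie algebra $\mf{g}_0$; its Weyl group is
$W_c$. The centralizer of $E$ is $E_\C\oplus\mf{l}$ with $\mf{l}$ semisimple. That $E$ is
tempered means that $h\in\mf{l}$ and $\dim\mf{l}_0=\dim\mf{l}_2$.

In a $\Z$-graded reductive Lie algebra, the group of degree zero has finitely many orbits
in degree one \cite{V}. Applied to $\bigoplus_{j\in\Z}\mf{l}_{2j}$, this gives
$e\in\mf{l}_2$ such that $\ad e:\mf{l}_0\to\mf{l}_2$ is onto, hence bijective. By duality
$\ad e:\mf{l}_{-2}\to\mf{l}_0$ is bijective, so $e$ and $h$ belong to an $\mf{sl}_2$-triple.
Consequently $[\mf{g}_0,e]=\mf{g}_2$, so that $G_0e$ is the open orbit in $\mf{g}_2$, and the
centralizer $\mf{z}$ of $e$ in $\mf{g}_0$ is reductive of dimension $\dim V-\ind(0)$. As
$\ad e$ is injective on $\mf{l}_0$, the subalgebra $E_\C$ is its own centralizer in $\mf{z}$.
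It is thus a Cartan subalgebra of $\mf{z}$.

A second tempered subspace $E'$ yields an element of the same open orbit. By the conjugacy
of Cartan subalgebras of $\mf{z}$, some $g\in G_0$ maps $E_\C$ to $E'_\C$. In the situation
of (ii), $\mf{z}$ has rank one and dimension greater than one. So $\mf{z}\simeq\mf{sl}_2$, and
some $g\in G_0$ acts on $E$ by $-1$. In either case $g$ acts on $E$ as an element of $W_c$,
because $gV_\C$ and $V_\C$ are conjugate under the centralizer of $gE$ in $G_0$. This proves
(i) and (ii).

We note one special case. If $R=A_{l-1}$, $k=1$ and $0$ is tempered, then $\mf{z}=0$. So $e$
is a single Jordan block, and the coordinates of $c$ are
$\frac{l-1}2,\frac{l-3}2,\dots,\frac{1-l}2$.

\subsubsection{Types $B_n$ and $C_n$}
Nothing changes if roots are rescaled together with their labels, or if $c$ and $k$ are
divided by a common constant. So let $R=\{\pm e_i\pm e_j,\pm e_i\}$, with label $1$ on the
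long roots and $k'$ on the short ones. Let $g(x)$ be the multiplicity of $x\in\R$ among
$\pm c_1,\dots,\pm c_n$, and define the odd function $J(y)=g(y-\frac12)-g(y+\frac12)$.
Counting pairs of coordinates gives
\[
2|\mc{Z}|=\sum_xg(x)^2+g(0)-2n,\qquad
2|\mc{P}|=\sum_xg(x)g(x-1)-g(\tfrac12)+2g(k'),
\]
and hence
\[
2(n-\ind(0))=\sum_{y>0}J(y)^2+g(0)+g(\tfrac12)-2g(k').
\]
The linear terms telescope. First, $g(0)+g(\frac12)$ is the sum of $J(y)$ over all positive
$y\in\frac12\Z$. If $k'\in\frac12\Z$, then $g(k')$ is the sum of $J(y)$ over
$y\in|k'|+\frac12+\Z_{\geq0}$. Otherwise we write
$2g(k')=\sum\operatorname{sgn}(y-k')J(y)$, summed over $y\in k'+\frac12+\Z$; here the $|y|$
are distinct and lie outside $\frac12\Z$. In both cases
\begin{equation}\label{eq:B}
2(n-\ind(0))=\sum_{y>0}J(y)\bigl(J(y)-\eta(y)\bigr),
\end{equation}
where $\eta(y)\in\{0,\pm1\}$ depends only on $y$ and $k'$. All terms are nonnegative. So if
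$0$ is tempered, then $J(y)\in\{0,\eta(y)\}$, and \emph{$J$ is determined by its reduction
modulo $2$}.

Now let $E$ be any tempered subspace. After sign changes it divides the coordinates into
blocks of type $A$, on which its vectors are constant, and one possibly empty block of type
$B$, on which they vanish. The zero subspace is tempered for each factor of $R_E$. By
\ref{par:ade}, a block of type $A$ and size $l$ contributes $2$ to $J(l/2)$ and nothing to
$J(y)$ for other $y>0$. Hence $J$ modulo $2$ determines the contribution of the block of
type $B$, and with it the entries of $c$ in that block up to sign and order. Then $J$
determines the number of blocks of type $A$ of each size. The blocks of two tempered
subspaces can therefore be matched entry by entry, by a signed permutation that fixes $c$.
This proves (i).

\subsubsection{Types $G_2$ and $F_4$}
If $c=0$, then $\mc{P}=\emptyset$ and only $V$ is tempered. So let $c\neq0$.

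Suppose that an element of $W_c$ acts by $-1$ on a subspace $E$. Sorting the roots by their
kernels in $E$ gives
\begin{equation}\label{eq:sum}
\ind(0)-\ind(E)=\sum_H\bigl(\ind(H)-\ind(E)\bigr),
\end{equation}
where $H$ runs over the hyperplanes of $E$. Every term is even, since the given element
preserves $\mc{P}$ and $\mc{Z}$ and negates the restrictions of roots to $E$. By
\eqref{eq:minus} this applies to a tempered $E$. The terms are then at most $1$ by Theorem
\ref{thm:index}, hence at most $0$, so that
\begin{equation}\label{eq:parity}
\ind(0)\leq\codim E,\qquad \ind(0)\equiv\codim E\pmod 2 .
\end{equation}

Fix a closed chamber of $W_c$, let $w_c$ be the corresponding longest element, and put
$U=\ker(1+w_c)$. Then $\dim U\leq\operatorname{rank}\mc{Z}<\dim V$. \emph{Every tempered
subspace has a $W_c$-conjugate inside $U$.} Indeed, after conjugation it is spanned by
vectors $y$ of the chamber. For these $-y\in W_cy$ by \eqref{eq:minus}, and so $-y=w_cy$.

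Let then $E,E'\subset U$ be tempered. If they share a vector $y\neq0$, they are tempered for
the system $R_{\R y}$, whose components are classical, and we are done. So let
$E\cap E'=0$. By \eqref{eq:parity}, if one of them is zero then so is the other, and their
dimensions have the same parity. This leaves only the case where $R=F_4$ and $E,E'$ are
lines. Then $\ind(0)$ is odd, so $|\mc{P}|$ is odd. Since $\dim U\geq2$, the system $\mc{Z}$ is
of type $A_1\times A_1$ or $B_2$, or has rank $3$. We show that all tempered lines in $U$ are
conjugate.

\emph{Rank two.} The group $W_c$ acts on the plane $U$ with $N=2$ or $4$ mirrors. The mirrors
form two orbits of size $N/2$, and all other orbits of lines have size $N$. For a line
$\ell\subset U$, the even number $\Delta(\ell)=\ind(\ell)-\ind(U)$ is at least $-2$ if $\ell$
is a mirror, and at least $0$ otherwise. If $\ell$ is tempered then $\Delta(\ell)\geq2$,
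because $\ind(U)\leq2$. If there are $p$ orbits of tempered lines in $U$, then the tempered
lines outnumber the non-tempered mirrors by $(p-1)N$. From \eqref{eq:sum} for $U$ and from
\eqref{eq:parity} we get
\[
2\bigl((p-1)N-1\bigr)\leq\sum_{\ell\neq E}\Delta(\ell)=\ind(0)-\ind(E)\leq0,
\]
so $p=1$.

\emph{Rank three.} Take the roots $\pm e_i\pm e_j$, $\pm e_i$,
$\frac12(\pm1,\pm1,\pm1,\pm1)$. Passing to the dual root system if necessary, we may assume
that $c$ is a positive multiple of $(1,0,0,0)$ or of $(1,1,1,0)$. We may also assume $k>0$,
since changing the sign of a label only changes the signs of elements of $\mc{P}$. Then
$\mc{P}$ consists of at most one positive level set of $c$ among the long roots and at most one
among the short roots.

For $(1,0,0,0)$ the level sets are $\{e_1\pm e_j\}$, $\{e_1\}$ and
$\{\frac12(1,\pm1,\pm1,\pm1)\}$. As $|\mc{P}|$ is odd, $\mc{P}\subset\{e_1,e_1\pm e_j\}$. On a
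line $\ell\perp c$, the pair $e_1\pm e_j$ vanishes exactly when the pair $\pm e_j\in\mc{Z}$
does. So $\ind(\ell)\leq1$, and no line is tempered.

For $(1,1,1,0)$ we may take $U=\{(x,0,-x,u)\}$. With $i,j\leq3$, the level sets are as follows.
\[
\begin{array}{l|l|c|l}
 &\text{roots}&\text{size}&\text{restrictions to }U\\ \hline
\text{long}&e_i+e_j&3&0,\ \pm x\\
\text{long}&e_i\pm e_4&6&\pm u,\ \pm x\pm u\\
\text{short}&e_i&3&0,\ \pm x\\
\text{short}&\frac12(1,1,1,\pm1)&2&\pm u/2\\
\text{short}&\frac12(1,1,1,\pm1)-e_i&6&\pm u/2,\ \pm x\pm u/2
\end{array}
\]
So $\mc{P}$ consists of one set of size $3$ and at most one set of even size. The line $x=0$ has
index $3-6$, and the line $u=0$ has index at most $3-2$. Any other line of index $3$ is cut
out by roots from a set of size $6$ in $\mc{P}$. That set cuts out only two further lines, and
they are exchanged by the reflection in $e_4\in\mc{Z}$. This completes the proof of
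Proposition \ref{prop:key}. \qed

\section{Spectral transfer maps}
\subsection{The definition in exponential coordinates}
Let $(\mc{H}_i,\tau^{d_i})$, $i=1,2$, be normalized affine Hecke algebras. A residual coset of
$\mc{H}_2$ \emph{over} $\Lb$ is a family $L=rT^L$, with $r$ an $\Lb$-point of $T_2$, which is
residual when we count the factors vanishing identically in $v$ as well. Let $N(L)$ be its
stabilizer in $W_{2,0}$. Let $K$ be the finite group of those elements of $T_L\cap T^L$ whose
action on $L$ is induced by an element of $N(L)$.

\begin{defn}[{\cite[Definition 5.1]{Op3}}]
A spectral transfer map is a morphism $\phi$ over $\Lb$ from $T_1$ onto $L/K$, for some $L$ as
above, satisfying the following conditions.
\begin{enumerate}
\item[(T1)] It is finite.
\item[(T2)] The point $\phi(e)$ lies in $(T_L\cap L)/K$, and $\phi$ is a homomorphism of tori
if this point is taken as origin.
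\item[(T3)] $\phi^*\mu_2^{(L)}=a\mu_1$ with $a\in\C^\times$.
\item[(T4)] If $\mc{H}_1$ is not semi-standard, $\phi$ maps each $W_{1,0}$-orbit into one
$N(L)$-orbit.
\end{enumerate}
A spectral transfer morphism $\mc{H}_1\leadsto\mc{H}_2$ is a $W_{2,0}$-orbit of such maps.
\end{defn}

Choose $r\in T_L\cap L$ above $\phi(e)$, and write $r=s\,v^\xi$ with $s\in T_L$ and $\xi\in Y_2$.
By \ref{sub:point}, applied at a generic $v$, the roots that are constant on $L$ and have
$\alpha(s)=\pm1$ cut out $E_L$. So $s$ has finite order, and the fibers of $L$ at all $v>1$ are
scalings of each other. By (T1) and (T2) there is a rational linear isomorphism $A:V_1\to E_L$,
independent of $v$, such that
\[
\phi(\exp y)=Kf(y),\qquad f(y)=r\exp(Ay)\qquad(y\in V_{1,\C}).
\]
In particular $\phi$ commutes with scaling. Condition (T3) reads
\begin{equation}\label{eq:T3}
\mu_2^{(L)}(f(y))=a\,\mu_1(\exp y).
\end{equation}

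\subsection{Leading terms}
\begin{lem}\label{lem:lead}
Let $E\subset V_1$ be a rational subspace and $y_0\in V_{1,\C}$. Put $M=\exp(y_0+E_\C)$ and
$M'=f(y_0+E_\C)$. Then $\ind(M')=\ind(L)+\ind(M)$, and
\[
\mu_2^{(M')}(f(y))=b\,\mu_1^{(M)}(\exp y)\qquad(y\in y_0+E_\C)
\]
with a constant $b\in\Q^\times$ that is unchanged by scaling.
\end{lem}
\begin{proof}
We first show that $a$ is rational. Fix a generic $y\in V_{1,\C}$ and let $v\to1$ in
\eqref{eq:T3}. The quotient attached to $(\alpha,\ep)$ in \eqref{eq:mu} tends to $1$, except on
the left hand side when $\alpha$ is constant on $L$ and $\alpha(s)=\ep$. In that case its two
factors have the form $1-v^n$ with $n\in\Z$, and are omitted if $n=0$. So $a$ is the limit at
$v=1$ of an element of $\Q(v)$, and $a\in\Q^\times$.

Now fix $v>1$. Choose $z\in Y_1$ such that no root of $R_{1,0}$ vanishes at $z$, and such that a
root of $R_{2,0}$ vanishes at $Az$ only if it is constant on $L$. Evaluate \eqref{eq:T3} at
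$y+\lambda z$, with $y$ generic in $y_0+E_\C$, and let $\lambda\to0$. A factor of $\mu_1$ that
vanishes on $M$ becomes $1-e^{-\lambda\alpha(z)}\sim\lambda\alpha(z)$. Likewise a factor of
$\mu_2^{(L)}$ that vanishes on $M'$ is asymptotic to $\lambda\alpha(Az)$, where
$\alpha(Az)\neq0$. The other factors have nonzero limits. Hence
\[
b_2\,\lambda^{\ind(L)-\ind(M')}\mu_2^{(M')}(f(y))\ \sim\
a\,b_1\,\lambda^{-\ind(M)}\mu_1^{(M)}(\exp y),
\]
where $b_1,b_2\in\Q^\times$ depend only on $z$, $A$ and the lists of vanishing factors. Compare
exponents and coefficients.
\end{proof}

\subsection{Equivariance}
\begin{lem}\label{lem:equiv}
For each $w_1\in W_{1,0}$ there is $w_2\in N(L)$ with $f\circ w_1=w_2\circ f$. In particular
$Aw_1=w_2A$.
\end{lem}
\begin{proof}
Suppose that $\phi$ maps orbits into orbits as in (T4). Since $K$ acts through $N(L)$, the
finitely many analytic sets $\{y\mid f(w_1y)=w_2f(y)\}$, $w_2\in N(L)$, cover $V_{1,\C}$. One of
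them is then the whole space. So it suffices to check that orbits go into orbits when $\mc{H}_1$
is semi-standard.

Let $\alpha\in R_{1,0}$ and $H=\ker\alpha$. Choose $\ep$ with $m_\ep(\alpha)\neq0$, and a unitary
point $x=\exp y_0$ with $\alpha(x)=\ep$. The reflection $s_\alpha$ fixes $x$, and the coset
$x\exp H_\C$ has index $-2$. Put $t=f(y_0)\in L^{temp}$. By Lemma \ref{lem:lead} the coset
$t\exp(AH_\C)$ has index $\ind(L)-2$. Corollary \ref{cor:key}(ii) gives $w\in N(L)$ fixing $t$ such
that $u=A^{-1}wA$ is an involution of $V_1$ with fixed space $H$.

We claim that $u=s_\alpha$. Both maps preserve the meromorphic function
\[
y\mapsto a\,\mu_1(x\exp y)=\mu_2^{(L)}(t\exp Ay).
\]
Since $\mc{H}_1$ is semi-standard, its zeros lie on affine hyperplanes whose directions are
exactly the $\ker\beta$, $\beta\in R_{1,0}$. So a positive power of $us_\alpha$ preserves every
$\ker\beta$. But $us_\alpha$ fixes $H$ and has determinant $1$, so it is a transvection
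$y\mapsto y+\alpha(y)h$ with $h\in H$. It follows that $\beta(h)=0$ for all $\beta$, and $h=0$
because $\mc{R}_1$ is semisimple.

Thus $\phi(s_\alpha(x\exp y))=Kt\exp(wAy)=w\phi(x\exp y)$ for all $y$. As the $s_\alpha$ generate
$W_{1,0}$, orbits go into orbits.
\end{proof}

\begin{cor}\label{cor:temp}
The formula $\phi_Z(W_{1,0}\exp y)=W_{2,0}f(y)$ defines a map
$W_{1,0}\backslash T_1\to W_{2,0}\backslash T_2$. If, in Lemma \ref{lem:lead}, $M$ is residual and
$\exp y_0\in M^{temp}$, then $M'$ is residual and $f(y_0)\in M'^{\,temp}$. In particular $\phi_Z$
maps tempered central characters to tempered central characters.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{lem:equiv}. The coset $M'$ is residual by Lemma
\ref{lem:lead}, since $\codim M'=\codim L+\codim M$. By Lemma \ref{lem:equiv} the inner product of
$V_2$ pulls back under $A$ to a $W_{1,0}$-invariant one, which we may use to define $M^{temp}$.
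Then both terms of $\log|f(y_0)|=\log|r|+A(\operatorname{Re}y_0)$ are orthogonal to $AE$. The last
claim follows from Theorem \ref{thm:plan}(i).
\end{proof}

\section{The correspondence of tempered spectra}
Write $cc$ for the central character, including the value of $v$.

\begin{thm}[{\cite[Theorem 6.1]{Op3}}]\label{thm:main}
Let $\phi:(\mc{H}_1,\tau^{d_1})\leadsto(\mc{H}_2,\tau^{d_2})$ be a spectral transfer morphism. Let
\[
\mf{S}_{12}=\{(\rho_1,\rho_2)\in\mf{S}_1\times\mf{S}_2\mid\phi_Z(cc(\rho_1))=cc(\rho_2)\},
\]
with projections $p_1,p_2$. For every connected component $C$ of $\mf{S}_{12}$, the image
$C_i=p_i(C)$ is a connected component of $\mf{S}_i$. There are a positive measure $\nu$ on $C$ and
constants $\gamma_1,\gamma_2\in\Q_{>0}$, independent of $v$, such that
\[
(p_i)_*\nu=\gamma_i\,\nu_{Pl,i}|_{C_i}\qquad(i=1,2).
\]
\end{thm}
\begin{proof}
Since $\phi$ commutes with scaling, Theorem \ref{thm:plan}(iii) identifies $\mf{S}_{12}$ with the
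product of $\R_{>1}$ and one fiber. So we work at a fixed $v$, and check at the end that the
constants do not depend on it.

Choose $(\rho_1,\rho_2)\in C$. Let $C_i$ be the component containing $\rho_i$, with data
$M_i,\pi_i,\kappa_i$ as in Theorem \ref{thm:plan}. Then $p_i(C)\subset C_i$, and $\rho_i$ is a
constituent of $\pi_i(x_i)$ for some $x_i\in M_i^{temp}$. Write $x_1=\exp y_0$ and $E=E_{M_1}$. By
Corollary \ref{cor:temp}, $M'=f(y_0+E_\C)$ is residual and its tempered form contains $f(y_0)$.
This point is conjugate to $x_2$. By Corollary \ref{cor:key}(i) there is therefore $w\in W_{2,0}$
with
\[
wf(y_0)=x_2,\qquad wM'=M_2 .
\]
As $A$ is rational, there is a lattice $\Lambda\subset\sqrt{-1}\,E$ with $\exp\Lambda=1$ and
$\exp A\Lambda=1$. On the compact torus $D=\sqrt{-1}\,E/\Lambda$ we define
\[
q_1(y)=\exp(y_0+y),\qquad q_2(y)=wf(y_0+y).
\]
Each $q_i:D\to M_i^{temp}$ is an affine finite covering, so it carries the invariant probability
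measure $dy$ to $dx$. Lemma \ref{lem:lead} gives
\begin{equation}\label{eq:dens}
\mu_2^{(M_2)}\circ q_2=b\,\mu_1^{(M_1)}\circ q_1,\qquad b\in\Q^\times .
\end{equation}

Let $B_y$ be the set of pairs consisting of an irreducible constituent of $\pi_1(q_1(y))$ and one
of $\pi_2(q_2(y))$, and let $B=\bigcup_{y\in D}B_y$. Then
$(\rho_1,\rho_2)\in B\subset\mf{S}_{12}$ and $p_i(B)=C_i$. For $y$ in an open set $D'\subset D$ of
full measure, $B_y$ is a single point.

We claim that $B$ is connected. For an open subset $O$ of the product of the two spectra, put
$D(O)=\{y\mid B_y\cap O\neq\emptyset\}$. This set is open. To see this we may take
$O=O_1\times O_2$, where $O_i$ consists of the irreducible representations that are nonzero on an
ideal $I_i$. Then $D(O)$ is given by the open conditions $\pi_i(q_i(y))(I_i)\neq0$. Now suppose that
open sets $O,O'$ cover $B$ and are disjoint on $B$. Then $D(O)$ and $D(O')$ cover $D$. Their
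intersection is open and misses the dense set $D'$, so it is empty. As $D$ is connected, one of
$O,O'$ misses $B$, which proves the claim. Hence $B\subset C$, and $p_i(C)=C_i$.

The map $D'\to C$, $y\mapsto B_y$, is continuous, again because the $D(O)$ are open. Let $\nu$ be
the image of $|\mu_1^{(M_1)}(q_1(y))|\,dy$ under this map. By \eqref{eq:dens} and Theorem
\ref{thm:plan}(ii),
\[
(p_1)_*\nu=\kappa_1^{-1}\,\nu_{Pl,1}|_{C_1},\qquad
(p_2)_*\nu=(|b|\kappa_2)^{-1}\,\nu_{Pl,2}|_{C_2}.
\]
Scaling $x_1$ and $x_2$ gives the same construction at every $v>1$, with the same $w$, $b$,
$\kappa_1$ and $\kappa_2$.
\end{proof}

\begin{rem}
By Corollary \ref{cor:temp} the map $p_1$ is onto, so every component of $\mf{S}_1$ occurs. One can
also arrange that $\nu$ has full support. Indeed, the sets $B$ cover $C$, and there are only finitely
many of them, since $x_1$ may be moved to a fixed point of $M_1^{temp}$. It suffices to add their
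measures.
\end{rem}

\end{document}
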